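# Convex Increasing-Chord Drawings of 3-Connected Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path in a straight-line drawing has *increasing chords* if $\mathrm{dist}(b,c)\le \mathrm{dist}(a,d)$ for any four points $a,b,c,d$ in this order on it. A drawing is increasing-chord if every two vertices are joined by such a path. Nöllenburg, Prutkin and Rutter constructed such drawings for triangulations, allowing crossings, and planar ones for planar 3-trees.

We prove that every 3-connected planar graph has a planar increasing-chord drawing in the Euclidean plane in which all faces are strictly convex. This answers a question of Alamdari et al. It also implies the strong Papadimitriou–Ratajczak conjecture on convex greedy drawings.

## 1 Introduction

A drawing supports navigation if one can get from any vertex to any other by steadily approaching the target. In a *greedy* drawing [16], this is required only at the vertices: every two vertices $s,t$ are joined by a path whose vertices get successively closer to $t$. Papadimitriou and Ratajczak [15] conjectured that every 3-connected planar graph has a greedy drawing and, in the strong form of their conjecture, a convex one.

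Leighton and Moitra [13] and Angelini et al. [2] proved the weak form. Planar greedy drawings were obtained by Dhandapani [5] for triangulations and by Da Lozzo, D'Angelo and Frati [4] for all 3-connected planar graphs. Felsner et al. [8] showed that these graphs have convex *strongly monotone* drawings, in which every pair $s,t$ is joined by a path monotone in the direction from $s$ to $t$.

A curve is *self-approaching* [11] if $\mathrm{dist}(b,c)\le\mathrm{dist}(a,c)$ for all points $a,b,c$ in this order on it. It has increasing chords if and only if it is self-approaching in both directions. Such a curve is at most $2\pi/3$ times as long as the distance between its ends [17]. Increasing-chord drawings are both greedy and strongly monotone.

Alamdari et al. [1] asked whether every 3-connected planar graph has a self-approaching drawing. Nöllenburg, Prutkin and Rutter [14] found increasing-chord drawings for triangulations, planar ones for planar 3-trees, and drawings in the hyperbolic plane for all 3-connected planar graphs. They left the Euclidean question open. They also showed that the spanning cactuses used in [2, 13] cannot settle it, since some binary cactuses have no self-approaching drawing.

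**Contribution.** We answer the question and obtain planarity and convexity at the same time.

**Theorem 1.** *Every 3-connected plane graph has a planar straight-line drawing with the given outer face in which all faces are strictly convex and every two vertices are joined by a path with increasing chords.*

Planarity is new even for triangulations. The connectivity assumption cannot be lowered, since $K_{2,13}$ has no greedy drawing [15]. The theorem strengthens the existence results of [4] and [8], and it has the following consequence.

**Corollary 1.** *Every 3-connected planar graph has a strictly convex greedy drawing.*

We know of no published proof of Corollary 1, but claim no priority for it over unpublished announcements.

The proof has three parts.

1. We remove the vertices in a reverse canonical ordering [12], always as far left as possible (Sect. 3). Extremal orderings of this kind are studied in [3, 12]. The removal defines three trees, as in Schnyder woods [6, 7, 18].
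2. We assign coordinates from a rapidly growing sequence of scales (Sect. 4). Nested scales also appear in [2, 4, 13, 14]. The new ingredient is the use of two linear orders, one for heights and one for slopes.
3. We show that all paths that follow one tree and then another backwards have increasing chords (Sect. 5). Such paths are used for 3-trees in [14]. Tutte's theorem then gives convexity.

## 2 Preliminaries

Throughout, $G$ is a 3-connected plane graph with $n$ vertices. Its faces are bounded by induced cycles, and two faces share at most a vertex or an edge. We use two known results.

**Fact 1** ([1, Corollary 2]). *A polygonal path $(v_1,\dots,v_k)$ is self-approaching if and only if $\langle v_{i+1}-v_i,\,v_j-v_{i+1}\rangle\ge0$ for all $i<j$.*

**Fact 2** (Tutte [19], with the general weights of [9, 10]). *Map the outer cycle of $G$ to the corners of a strictly convex polygon, in order. Let every inner vertex be a convex combination of all its neighbors with positive weights. Then the straight-line drawing is planar and all its faces are strictly convex.*

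A vector $(\xi,\eta)$ has *slope* $|\eta/\xi|$ and *tilt* $|\xi/\eta|$. Consider a vector of slope $\sigma$ that points up and right. It has positive inner product with every vector that points up and left with tilt less than $\sigma$, and with every vector that points down and right with tilt greater than $\sigma$. We use this, and the version with both vectors negated, without comment.

## 3 The Leftmost Shelling

### 3.1 Pieces and pockets

Let $\beta,\alpha,\omega$ be consecutive vertices of the outer face. We remove the vertices of $G$ in steps and write $T(v)$ for the step that removes $v$. The graph $H$ remaining before a step consists of a cycle through the edge $\alpha\beta$ and everything inside it. The rest of this cycle is the *contour*, read from $\alpha$ on the left to $\beta$ on the right. A vertex of $H$ is *marked* if it is $\omega$ or has a removed neighbor. Marked vertices lie on the contour.

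An inner face of $H$ is *separating* if it contains two non-consecutive contour vertices. Its *span* is the shortest subpath of the contour containing all its contour vertices. A *piece* is either

- a marked vertex that lies on no separating face, or
- the sequence of inner vertices of the span of a separating face that contains its whole span.

The vertices of a piece of the second kind have degree 2 in $H$, so they are marked. When a piece is removed, the remaining boundary of its incident faces is a path that meets the old contour only at its ends. Hence the new graph has the same form, or is the edge $\alpha\beta$.

Each step removes the leftmost piece. In the first step the only piece is $\omega$, and Lemma 1(i) provides a piece in later steps. When only $\alpha\beta$ remains, we regard this edge as the contour and remove $(\alpha,\beta)$ as the last piece.

**Lemma 1.** *In every step after the first, the following holds.*

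*(i) Every separating face has a piece in the interior of its span.*

*(ii) Let $q$ be a marked vertex left of the removed piece $Z$. There are a contour vertex $c$ right of $Z$ and a set $\Pi\subseteq V(H)\setminus\{q,c\}$ with these properties: the contour vertices in $\Pi$ are those strictly between $q$ and $c$; every edge of $H$ leaving $\Pi$ ends in $q$ or $c$; and $T(v)\le T(q)$ for all $v\in\Pi$.*

*Proof.* Let $q,c$ be non-consecutive contour vertices of an inner face $F$. A curve through $F$ from $q$ to $c$ and the contour enclose a closed region. Its vertices other than $q,c$ form the *pocket* of $q$ and $c$. A nonempty pocket contains a marked vertex, since otherwise $\{q,c\}$ separates it from the removed vertices.

(i) If the separating face $F$ contains its span, it defines a piece. Otherwise choose $q,c$ on $F$, non-consecutive and with no vertex of $F$ between them on the contour. A marked vertex in their pocket is a piece, or it lies on a separating face inside the region. In the latter case we repeat the argument with that face. The regions shrink, so we find a piece.

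(ii) The vertex $q$ belongs to no piece, so it lies on a separating face $F$. Let $c$ be the right end of the span of $F$. By (i), $c$ is right of $Z$. Let $\Pi$ be the pocket of $q$ and $c$.

Consider the first step that removes a vertex of $F$; it is no later than $T(q)$. If part of $\Pi$ remains at that time, it contains a marked vertex, so $F$ is still separating. The removed piece is then the one defined by $F$. Thus the rest of $\Pi$ is the part of the span between $q$ and $c$, and it is removed in this step. ∎

In particular:

**(P)** If $v$ is being removed and $q$ is a marked vertex left of $v$, then $T(u)\le T(q)$ for all contour vertices $u$ between $q$ and $v$.

### 3.2 Three trees

The *blue parent* $b(v)$ and the *green parent* $g(v)$ are the left and right contour neighbors of $v$ in step $T(v)$. The *red parent* $r(v)$ is the first neighbor of $v$ to be removed. Following parents gives the blue, green and red *path* of $v$, ending in $\alpha$, $\beta$ and $\omega$, respectively.

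The words child, sibling, ancestor and descendant refer to the red tree. Every vertex is its own ancestor and descendant. The children of $z$ are:

- the *left child* $b(z)$, if it was unmarked before step $T(z)$;
- the *middle children*, which are the neighbors of $z$ that enter the contour in this step;
- the *right child* $g(z)$, if it was unmarked before step $T(z)$.

In a piece with several vertices there are no middle children, only the first vertex can have a left child, and only the last can have a right child.

Order the children as on the new contour. We say that $s$ is *left of* $t$, and $t$ is *right of* $s$, if neither is an ancestor of the other and $s$ comes first in the ordered tree. The following properties are immediate by induction on the steps.

**(R1)** No marked vertex is an ancestor of another, and their order on the contour is their order in the tree. Every $t\in H$ has exactly one marked ancestor $\operatorname{rep}(t)$.

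**(R2)** The red parent of an unmarked contour vertex is one of its contour neighbors.

**(R3)** The vertex $b(v)$ is the left child of $v$ or lies left of $v$. The vertex $g(v)$ is the right child of $v$ or lies right of $v$.

The blue edge of $v$ is *vertical* if $b(v)$ is the left child of $v$, and *slanted* otherwise. The green edge of $v$ is *rising* if $g(v)$ belongs to the same piece as $v$, and *falling* otherwise. A rising edge is also a slanted blue edge. In any step, the *holder* of $v$ is the first vertex of $H$ on the green path of $v$. The holder of a removed vertex is marked.

Put $K(\omega)=\emptyset$ and, for $a\ne\omega$,
$$K(a)=\{t \text{ right of } a:\ T(r(a))<T(t)\le T(a)\}.$$
These are the vertices removed to the right of $a$ while $a$ is marked.

**Lemma 2.**

*(i) Let $u$ be right of $a$ with $T(u)\le T(a)$, and let $t$ be a descendant of $u$ with $T(t)>T(a)$. Then $t$ is a descendant of the right child of $u$, and $K(u)=\emptyset$.*

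*(ii) If $u\in K(a)$, and $t$ is right of $a$ and left of $u$, then $T(t)\le T(a)$.*

*(iii) No falling edge ends in a left child.*

*(iv) We have $t\in K(a)$ if and only if the blue path of $t$ enters $a$ by a slanted edge.*

*Proof.* Let $q,c,\Pi$ be as in Lemma 1(ii). Suppose that a marked vertex $u\in\Pi$ has a descendant $t\notin\Pi$. Since $q$ is marked, the red path from $u$ to $t$ leaves $\Pi$ through $c$. By (R2), it runs along the contour from $u$ to $c$, and its vertices other than $u$ are unmarked. Hence:

$(*)$ $t$ is a descendant of the right child of $u$, and this step removes no vertex right of $u$.

(i) Consider any step in which $u$ is marked and $u$ or a vertex right of $u$ is removed. The vertex $q=\operatorname{rep}(a)$ is left of $u$. If $q$ is left of the removed piece, then $(*)$ applies, because $T(t)>T(q)$. Otherwise $q$ and $u$ both lie in the piece. Since $u$ has a child, it is the last vertex of the piece and has only a right child, so the conclusion of $(*)$ holds again. Both claims follow.

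(ii) Suppose $T(t)>T(a)$. In step $T(u)$, the vertex $\operatorname{rep}(t)$ lies strictly between $a$ and $u$. If $a$ belongs to the removed piece, then $\operatorname{rep}(t)$ has no children, so $t$ is removed in this step. Otherwise $(*)$, applied with $q=a$ to $\operatorname{rep}(t)$, says that $u$ is not removed in this step. Both are contradictions.

(iii) Suppose the falling edge of $a$ ends in the left child $t$ of $u$. Then $u$ is right of $a$ and $T(u)\le T(a)<T(t)$, contrary to (i).

(iv) If $t\in K(a)$, then $b(t)=a$ or, by (P), $b(t)\in K(a)$. This proves one implication. Conversely, a vertex with a slanted edge to $a$ lies in $K(a)$. It remains to show that $b(u)\in K(a)$ implies $u\in K(a)$.

By (R3), $u$ is right of $a$. In step $T(u)$, the vertex $b(u)$ lies strictly between $\operatorname{rep}(a)$ and $u$. By (P), $T(\operatorname{rep}(a))\ge T(b(u))>T(r(a))$. So $\operatorname{rep}(a)=a$, and $u\in K(a)$. ∎

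Let $\pi(t)$ be the vertex entered by the first slanted edge on the blue path of $t$, if there is such an edge. Lemma 2(iv) shows that $t\in K(a)$ implies $K(t)\subseteq K(a)$. It also shows that if $t\in K(a)\cap K(a')$ with $a\ne a'$, then $a\in K(a')$ or $a'\in K(a)$. In particular, $t\in K(a)$ implies $\pi(t)\in K(a)\cup\{a\}$.

A *route* from $s$ to $t$ follows the path of one color from $s$ to some vertex $u$, and then follows a path of a different color backwards from $u$ to $t$. Either part may be empty. Reversals and subwalks of routes are routes.

**Lemma 3.** *Every two vertices are joined by a route.*

*Proof.* Let $T(s)\le T(t)$. If $s$ is an ancestor of $t$, use the red path. If $s$ is right of $t$, then $s\in K(q)$ for $q=\operatorname{rep}(t)$ in step $T(s)$. So the blue path of $s$ meets the red path of $t$.

Now let $s$ be left of $t$, and let $c$ be the holder of $s$. Let $q$ be $\operatorname{rep}(t)$ while $t\in H$, and afterwards the first vertex of $H$ on the blue path of $t$. In step $T(s)$, $c$ precedes $q$ on the contour. Removing only one of them cannot move it past the other. So some step, at the latest the last one, starts with $c=q$ or with both in the removed piece. Then the green path of $s$ contains $q$, which lies on the red or blue path of $t$. ∎

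### 3.3 Two linear orders

The first order will sort the vertices by height. Every vertex $c\in H$ carries a list $B(c)$ of the removed vertices it holds, initially empty. When a piece $(z_1,\dots,z_p)$ with $g(z_p)=c$ is removed, we replace $B(c)$ by the concatenation
$$z_1\,B(z_1)\ \cdots\ z_p\,B(z_p)\ B(c).$$
The final list $\alpha\,B(\alpha)\,\beta\,B(\beta)$ defines a linear order $\prec$, from *low* to *high*. Every intermediate list is an interval of this order, and $c\prec B(c)$.

Let $I(v)$ be the set of vertices whose green path contains $v$, and let $\hat v$ be its highest element. In the notation above, $I(z_i)$ is the interval $z_1B(z_1)\cdots z_iB(z_i)$.

**Lemma 4.**

*(i) If $c$ precedes $d$ on some contour, then $I(c)\prec B(d)$ for the current list $B(d)$, and $\hat c\preceq\hat d$.*

*(ii) We have $I(b(v))\prec v\prec I(r(v))$. Moreover, $\hat v\prec r(v)$ unless $v$ is a right child.*

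*(iii) Unless $T(a)$ is the last step, after this step all of $K(a)$ is held by the leftmost marked vertex right of $a$.*

*Proof.* (i) We prove the first claim by backward induction on the steps. If the current step moves $I(c)$ and $B(d)$ into the same list, the claim follows from the concatenation. Otherwise the new holder of $c$ precedes the new holder of $d$, and induction applies.

For the second claim, follow the holder of $c$ until step $T(d)$. It never passes $d$. If it then lies in the piece of $d$, we have $I(c)\subseteq I(d)$. Otherwise the first claim, applied after that step, gives $I(c)\prec d$.

(ii) Two vertices of one piece are compared by the concatenation. For the other cases, apply (i) after the removal of a piece $(z_1,\dots,z_p)$. The list of $g(z_p)$ then contains $I(z_p)$. The vertex $b(z_1)$ and all children of the piece precede or equal $g(z_p)$ on the contour.

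(iii) Let $t\in K(a)$. After step $T(a)$, its holder is a marked vertex right of $a$. Let $c$ be the leftmost such vertex. By Lemma 2(ii), in step $T(t)$ the vertex $\operatorname{rep}(c)$ is $t$ or lies right of $t$. Whenever $\operatorname{rep}(c)$ is removed in a step up to $T(a)$, Lemma 2(i) shows that its right child replaces it. So the holder of $t$ never passes $\operatorname{rep}(c)$, and it ends at $c$. ∎

Let $S(v)$ be the first step that removes a vertex of $K(v)\cup\{v\}$. The vertex $v$ is marked in the steps from $S(v)$ to $T(v)$. If $\pi(f)$ exists, put
$$L(f)=\{t\in K(\pi(f)):\ t\prec f\},$$
and otherwise put $L(f)=\emptyset$.

**Lemma 5.** *Let $a=\pi(f)$.*

*(i) In step $S(f)$, the vertices $a$ and $f$ are marked and no marked vertex lies between them.*

*(ii) The set $L(f)\cup\{f\}$ is an interval of $\prec$. Each of its vertices is a descendant of $f$ or lies right of $f$.*

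*Proof.* (i) Both are marked because $K(f)\cup\{f\}\subseteq K(a)$. A marked vertex $a'$ between them would satisfy $f\in K(a')$ by (P). Then $a\in K(a')$, which is impossible since $a$ is left of $a'$.

(ii) Consider any $t$ with $\hat a\prec t\prec f$ in step $S(f)$. Suppose $t$ is already removed. By (i), its holder is at or left of $a$, or at or right of $f$. Lemma 4(i) then gives $t\preceq\hat a$ or $t\succ f$, a contradiction. So $t\in H$. If $\operatorname{rep}(t)$ were at or left of $a$, then $t\preceq\operatorname{rep}(t)\preceq\hat a$. Hence $t$ is a descendant of $f$ or lies right of $f$.

By Lemma 4(ii), $\hat a\prec K(a)$, so this applies to all of $L(f)$. Now let $s\in L(f)$ and $s\prec t\prec f$. By Lemma 4(iii), $s$ and $f$ lie in one list after step $T(a)$, and therefore so does $t$. Thus $S(f)\le T(t)\le T(a)$ and $t$ is right of $a$. So $t\in L(f)$. ∎

The second order will govern slopes. Give each vertex $v$ an opening bracket in step $S(v)$ and a closing bracket in step $T(v)$. Sort the brackets by steps. Within a step, put the opening brackets first, from left to right, and then the closing brackets, from right to left.

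The $i$-th bracket gets the value $(10n)^{3^i}$. So each value is the cube of the previous one and exceeds the square of the product of all earlier ones. Let $\mu(v)$ and $\lambda(v)$ be the values of the opening and the closing bracket of $v$.

**Lemma 6.**

*(i) If $t\in K(a)$, then $\mu(a)<\mu(t)<\lambda(t)<\lambda(a)$.*

*(ii) If $T(u)<T(t)$ and $u\notin K(t)$, then $\lambda(u)<\mu(t)$.*

*Proof.* Part (i) follows from $K(t)\subseteq K(a)$ and the order within a step. For (ii), suppose $S(t)\le T(u)$. Then $t$ is marked in step $T(u)$, so $u$ is left of $t$. Step $S(t)$ removes a vertex right of $t$ while $\operatorname{rep}(u)$ is left of $t$. Now (P) gives $T(t)\le T(\operatorname{rep}(u))\le T(u)$, a contradiction. ∎

In particular, $\lambda(r(v))<\mu(v)$.

## 4 Construction of the Drawing

### 4.1 Coordinates

Define
$$P(v)=\prod_{u\prec v}\lambda(u)\mu(u),\qquad h(v)=\lambda(v)P(v),\qquad Q(v)=\mu(v)h(v).$$
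If $u\prec v$, then $Q(u)\le P(v)\le h(v)/(10n)^3$. The height of $t$ is
$$y(t)=h(t)+\tfrac12\sum_{f:\ t\in L(f)}h(f).$$
Thus each set $L(f)$ is lifted halfway up to $f$. These lifts are what makes the faces convex.

For $s\prec t$, let $m(s,t)$ be the highest among $t$ and those vertices $f$ with $t\in L(f)$ and $s\notin L(f)$. By Lemma 5(ii), every $f$ with $s\in L(f)$ and $t\notin L(f)$ satisfies $f\preceq t$. Since $\sum_{f\preceq t}h(f)\le1.01\,h(t)$, we obtain
$$\tfrac13h(m)\le y(t)-y(s)\le 2h(m),\qquad m=m(s,t).\tag{1}$$
So the heights are ordered by $\prec$. We also record:

**(M)** If $m=m(s,t)\ne t$, then $t\in K(\pi(m))$ and $s\notin K(\pi(m))$. In all cases, $t$ is a descendant of $m$ or lies right of $m$.

Next define
$$\theta(z)=\begin{cases}6n/\lambda(z)&\text{if } z=\omega \text{ or } K(z)\neq\emptyset,\\ \theta(r(z))&\text{otherwise.}\end{cases}$$
Then $6n/\lambda(z)\le\theta(z)<1/100$ and $\theta(z)\le\theta(r(z))$. Put $x(\omega)=0$. For a child $v$ of $z$, put $x(v)=x(z)+d(v)$, where
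$$d(v)=\begin{cases}0&\text{if $v$ is the left child,}\\ j\,Q(\hat v)&\text{if $v$ is the $j$-th middle child,}\\ \theta(z)\,(y(z)-y(v))&\text{if $v$ is the right child.}\end{cases}$$

A middle child has $d(v)\le(n-2)P(z)$ by Lemma 4(ii). A right child has $d(v)\ge2nP(z)$ by (1). It follows that the edge from $z$ to any child has tilt at most $\theta(z)$, with equality for the right child. Hence every descendant $t$ of a vertex $v$ satisfies
$$0\le x(t)-x(v)\le\theta(v)\,(y(v)-y(t)).\tag{2}$$

**Lemma 7.** *Let $s$ be left of $t$. Let $z$ be their lowest common ancestor, and let $\tau$ be the child of $z$ that is an ancestor of $t$.*

*(i) We have $x(t)-x(s)\ge Q(u)/2$ for every descendant $u$ of $\tau$ or of a sibling left of $\tau$.*

*(ii) If $T(t)\le T(s)$, then $x(t)-x(s)\le nQ(\hat\tau)$.*

*Proof.* We first claim that $x(w)-x(v)\le Q(\hat v)/2$ whenever $v$ is a left or middle child and $w$ is a proper descendant of $v$. By (1) and (2), it suffices to show that $m=m(w,v)$ satisfies $m\preceq\hat v$.

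Suppose $m\ne v$, and put $a=\pi(m)$. By (M), $v\in K(a)$ and $w\notin K(a)$, so $T(w)>T(a)$. By Lemma 2(i), $r(v)$ is not right of $a$, so it is an ancestor of $a$. Since $m$ is right of $a$, (M) shows that $m$ is a descendant of a sibling left of $v$. Lemma 4(i) gives $m\preceq\hat v$, which proves the claim.

(i) Let $v$ be the child of $z$ that is an ancestor of $s$. Then $x(s)-x(z)\le d(v)+Q(\hat v)/2$. If $\tau$ is a middle child, then $\hat v\preceq\hat\tau$ and $u\preceq\hat\tau$ by Lemma 4(i). Thus $d(\tau)-d(v)\ge Q(\hat\tau)$, and the bound follows. If $\tau$ is the right child, then $x(t)-x(s)\ge2nP(z)-nP(z)\ge Q(u)$.

(ii) If $\tau$ is a middle child, use the claim. Let $\tau$ be the right child, and put $m=m(t,z)$. Suppose $m\ne z$, and let $a=\pi(m)$. Then $z\in K(a)$ and $T(s)\ge T(t)>T(a)$. Lemma 2(i) makes $s$ a descendant of $\tau$, a contradiction. So $m=z$, and (1) and (2) give $x(t)-x(z)\le h(z)$. This is at most $Q(\hat\tau)$, since $z\in I(\tau)$. ∎

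We now know the direction of each edge, taken from a vertex to its parent:

- Red edges point up, and left unless they are vertical.
- Slanted blue edges point down and left. Vertical ones point straight down.
- Falling green edges point down and right. Rising ones point up and right.

### 4.2 Slopes and tilts

**Lemma 8.**

*(i) If $\pi(t)=a$, then the segment $at$ has slope less than $1/\mu(a)^2$.*

*(ii) If the blue edge of $v$ is slanted, its slope is at least $1/\mu(v)^2$.*

*Proof.* (i) Let $m=m(a,t)$. If $m\ne t$, then (M) forces $\pi(m)=a$. So $m\in K(a)$ in either case. By (M) and Lemma 7(i), $x(t)-x(a)\ge Q(m)/2$. By (1) and Lemma 6(i), the slope is at most $4/\mu(m)<1/\mu(a)^2$.

(ii) Put $a=b(v)$. Let $\tau$ be the highest ancestor of $v$ that lies right of $a$. Let $f$ be the lowest ancestor of $v$ with $\tau\in I(f)$.

We claim that $\pi(f)=a$. The vertex $a'=\pi(f)$ exists, because $f\in K(\operatorname{rep}(a))$ in step $T(f)$. Suppose $a'\ne a$.

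- If $T(v)\le T(a')$, then $v\in K(a')$ and hence $a\in K(a')$. In step $S(f)$, the vertex $\operatorname{rep}(a)$ lies between $a'$ and $f$, contrary to Lemma 5(i).
- If $T(v)>T(a')$, then Lemma 2(i) shows that $g(f)$ is an ancestor of $v$. Since $\tau\in I(g(f))$, this contradicts the choice of $f$.

So $v\in L(f)\cup\{f\}$ and $a\notin L(f)$. By (1), $y(v)-y(a)\ge h(f)/3$.

Every $u$ with $f\prec u\preceq\hat\tau$ lies in $I(f)$, is removed before $f$, and is not right of $f$. By Lemma 6(ii), both its brackets precede the opening bracket of $f$. Therefore $Q(\hat\tau)\le h(f)\mu(f)^{3/2}$. By Lemma 7(ii), the slope is at least
$$\frac1{3n\,\mu(f)^{3/2}}\ge\frac1{\mu(f)^2}\ge\frac1{\mu(v)^2}.\qquad∎$$

The next lemma controls segments that leave a lifted set on its right side.

**Lemma 9.** *Let $p\in K(a)$. Let $t$ be right of $a$, with $T(t)>T(a)$ and $t\prec p$. Then $x(t)>x(p)$, and the segment $pt$ has tilt at least $1/\mu(a)$. If $t=g(p)$, its tilt is also at least $\theta(p)$.*

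*Proof.* Among all vertices $a$ satisfying the hypotheses, choose the one with the smallest $\mu(a)$. Put $m=m(t,p)$.

Suppose $m\ne p$, and let $a'=\pi(m)$. Then $p\in K(a')$ and $t\notin K(a')$. If $a\in K(a')$, then $t$ is right of $a'$ and $T(t)>T(a')$, contrary to the choice of $a$. So $a'\in K(a)\cup\{a\}$. Thus, in all cases, $m\in K(a)$ and $L(m)\cup\{m\}$ contains $p$. If $m\ne p$, then also $L(m)\subseteq K(a)$.

Let $\tau$ be the highest ancestor of $t$ that lies right of $a$. Then $r(\tau)$ is a proper ancestor of $a$.

*Case 1: $p$ is not a descendant of $\tau$.* By Lemma 2(ii), $p$ is left of $\tau$. By (M), both $p$ and $m$ are descendants of siblings left of $\tau$. Lemma 7(i) gives $x(t)-x(p)\ge Q(m)/2\ge2h(m)$. So the tilt is at least 1 by (1).

*Case 2: $p$ is a descendant of $\tau$.* Let $c=\operatorname{rep}(t)$ after step $T(a)$. Apply Lemma 2(i) to the vertices from $\tau$ to $r(c)$. It shows that $c$ is reached from $\tau$ through right children, and that all edges on the way have tilt $\theta(\tau)=\theta(r(\tau))$. Together with (2), this gives
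$$x(t)-x(p)\ge x(c)-x(p)\ge\theta(\tau)\,(y(p)-y(c)).\tag{3}$$
By Lemma 2(i) and (ii), $c$ is the leftmost marked vertex right of $a$ after step $T(a)$. So $c\prec p$ by Lemma 4(iii). As $c\notin K(a)$, we have $m(c,p)\succeq m$. Hence, by (1),
$$y(p)-y(c)\ge h(m)/3\ge(y(p)-y(t))/6.$$
The tilt is therefore at least $\theta(r(\tau))/6\ge1/\lambda(r(\tau))>1/\mu(a)$.

If $t=g(p)$, then $t$ is marked after step $T(a)$, so $t=c$. Now (3) gives tilt at least $\theta(\tau)\ge\theta(p)$. ∎

**Lemma 10.** *If the green edge of $p$ is falling, its tilt is at least $\theta(p)$.*

*Proof.* Let $t=g(p)$. If $t$ is the right child of $p$, equality holds. Otherwise $t$ is right of $p$. Put $m=m(t,p)$. If $m=p$, the tilt exceeds 1 by (1) and Lemma 7(i). If $m\ne p$, let $a=\pi(m)$. Then $p\in K(a)$ and $t\notin K(a)$. Since $T(t)>T(p)$, we get $T(t)>T(a)$, and Lemma 9 applies. ∎

## 5 Increasing Chords and Convexity

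**Lemma 11.** *Every route $(s_0,s_1,\dots,s_k)$ with $k\ge2$ satisfies $\langle s_1-s_0,\,s_k-s_1\rangle>0$.*

*Proof.* Write $e=s_1-s_0$ and $t=s_k$.

*Case 1: the route has no green part.* We show that all its edges have pairwise positive inner products. After reversing if necessary, the route follows a red path up to $u$ and then a blue path backwards. Vertical blue edges are also red, so we may assume that the blue part is empty or starts with a slanted edge.

Two edges of the same part have positive inner product, and so does a vertical edge with any other edge. If the blue part is nonempty, then $K(u)\neq\emptyset$. So the red edges have tilt at most $\theta(u)=6n/\lambda(u)$. Each slanted edge of the blue part is the blue edge of some $v\in K(u)$. Its slope is at least $1/\mu(v)^2>6n/\lambda(u)$ by Lemmas 8(ii) and 6(i).

In Cases 2 and 3, the route ends with a backward green part. Then $x$ never increases along it.

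*Case 2: $e$ points up.* So $e$ is a red edge or a reversed falling edge. If $t\succ s_1$, we are done. Let $t\prec s_1$. If the red part continued beyond $s_1$, Lemma 4(ii) would give $s_1\prec t$. Hence $t\in I(s_1)$.

It follows that $t$ lies in $z\,B(z)$ for some vertex $z$ preceding $s_1$ in its piece. Since $s_1$ is not the first vertex of that piece, $s_0=g(s_1)$. By Lemma 9 with $a=z$, the tilt of $e$ is at least $1/\mu(z)$. The rising edges from $z$ to $s_1$ have smaller slope by Lemmas 8(i) and 6(i). Thus $\langle e,z-s_1\rangle>0$. Finally $\langle e,t-z\rangle\ge0$, because $x(t)\le x(z)$ and $y(t)\ge y(z)$.

*Case 3: $e$ points down.* So $s_1=b(s_0)$. If $t\prec s_1$, we are done. Let $t\succ s_1$. By Lemma 4(ii), the blue part cannot continue beyond $s_1$. So the rest of the route is a backward green path, and it starts with a falling edge. By Lemma 2(iii), $e$ is slanted, and its slope is less than $1/\mu(s_1)^2$.

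Reversed rising edges point down and left, like $e$. A later reversed falling edge with upper end $p$ has tilt at least $\theta(p)>1/\lambda(p)$ by Lemma 10. This exceeds $1/\mu(s_1)$ by Lemma 6(ii). So every later edge has positive inner product with $e$.

In Cases 4 and 5, the route starts with a forward green part. Then $x$ never decreases along it.

*Case 4: $e$ is falling.* Its tilt exceeds $1/\lambda(s_0)$. Later falling edges and reversed red edges have positive inner product with $e$. All other edges are blue edges traversed upwards. By Lemma 2(iii), no vertical one directly follows a falling edge. So they split into groups, each consisting of a slanted edge and the vertical edges after it.

Such a group leads from a vertex $a$ to a vertex $v$ with $\pi(v)=a$. Let $u$ be the end of the last falling edge before the group. Then $a\in K(u)\cup\{u\}$, and Lemma 6 gives $\lambda(s_0)<\mu(u)\le\mu(a)$. By Lemma 8(i), the vector $v-a$ has slope less than $1/\lambda(s_0)$. So $\langle e,v-a\rangle>0$, and summing proves the claim.

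*Case 5: $e$ is rising.* Its slope is less than $1/\mu(s_0)^2$. Blue edges traversed upwards have positive inner product with $e$, so we may discard all such edges at the end of the route. If only $e$ remains, we are done. Otherwise the new last vertex $t$ lies right of $s_0$ and satisfies $T(t)>T(s_0)$. If $t\succ s_1$, we are done. If $t\prec s_1$, apply Lemma 9 with $a=s_0$ and $p=s_1$. It shows that $t-s_1$ has tilt at least $1/\mu(s_0)$, which exceeds the slope of $e$. ∎

**Lemma 12.** *Every inner vertex lies in the convex hull of its neighbors. The outer cycle runs once around the triangle $\alpha\omega\beta$.*

*Proof.* Let $v$ be an inner vertex. We go counterclockwise from $r(v)$ to $b(v)$ to $g(v)$ and back to $r(v)$, and check that no angle greater than $180^\circ$ is free of neighbors. This is clear from $r(v)$ to $b(v)$.

From $b(v)$ to $g(v)$, it is clear unless the blue edge is slanted and the green edge is rising. In that case Lemma 8 shows that the blue edge has slope at least $1/\mu(v)^2$, while the green edge has smaller slope.

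From $g(v)$ to $r(v)$, it is clear if the green edge is rising. Let it be falling. If $K(v)\neq\emptyset$, a slanted blue edge enters $v$ from the upper right and splits the angle into two convex ones. Otherwise $\theta(v)=\theta(r(v))$. By Lemma 10, the tilt of the green edge is then at least that of the red edge.

On the outer cycle, $\alpha$ is the left child of $\omega$. By (R2), the other outer path from $\omega$ to $\beta$ passes through right children. No slanted edge enters a vertex of this path other than $\beta$, since its right contour neighbor is its child until it is removed. So all edges of the path have tilt $\theta(\omega)$, and it is a straight segment. ∎

*Proof of Theorem 1.* By Lemma 12, we can write each inner vertex as a convex combination of its neighbors. All heights are distinct, so each combination gives positive weight to a higher neighbor. Hence every inner vertex reaches the outer cycle along edges of positive weight. By the maximum principle, the linear system that determines the inner positions from the outer ones is nonsingular.

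Perturb the weights so that all are positive and still sum to 1 at each inner vertex. Perturb the outer vertices into strictly convex position. The solution of the system depends continuously on these data, and the finitely many inequalities of Lemma 11 are strict. So they survive a sufficiently small perturbation.

By Fact 2, the new drawing is planar with strictly convex faces. Subwalks and reversals of routes are routes, so by Fact 1 every route is a path that is self-approaching in both directions. Lemma 3 completes the proof. ∎

Along a self-approaching path, the distance to the last vertex strictly decreases. This gives Corollary 1.

## 6 Conclusion

Every 3-connected planar graph has a single drawing that is planar, strictly convex and increasing-chord, with any prescribed outer face. The paths are explicit: each follows one of three trees and then another one backwards.

The drawings are not succinct, since the coordinates in Sect. 4 have exponentially many bits. Exponential resolution is necessary for some trees and cactuses [14]. It remains open whether coordinates with polynomially many bits suffice in Theorem 1.
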